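\documentclass[12pt, reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{claim}{Claim}

\newcommand\Z{{\mathbb Z}}
\newcommand\GF{{\mathrm{GF}}}

\title[Nonzero block sums and paperfolding]{Increasing sequences with nonzero block sums and paperfolding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f(k)$ be the maximum length of a lexicographically increasing sequence in $\GF(2)^k$ in which no block of consecutive terms sums to zero. In their 1984 work on increasing paths in edge-ordered graphs, Calderbank, Chung and Sturtevant proved that $\frac{23}{48}\cdot2^k\le f(k)\le(\frac12+o(1))2^k$. We close this gap by showing that $f(k)\ge2^{k-1}$ for every $k$.

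The construction comes from the paperfolding sequence. The positions where its runs end form a set of density $1/2$, and we prove that their partial sums under bitwise addition run through every non-negative integer exactly once.
\end{abstract}
\maketitle

\section{Introduction}

A sequence in an abelian group has no block of consecutive terms with sum zero if and only if its partial sums, including the empty one, are distinct. In $\GF(2)^k$ such a sequence can have $2^k-1$ terms. The problem becomes non-trivial if we also ask that the terms increase in the lexicographic order. This version was introduced by Calderbank, Chung and Sturtevant \cite{CCS}. In this paper we determine the answer asymptotically.

We identify a non-negative integer with the vector of its binary digits and write $\oplus$ for the addition of these vectors over $\GF(2)$. Then $\GF(2)^k$ becomes $V_k=\{0,1,\dots,2^k-1\}$, and the lexicographic order becomes the usual order of the integers.

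\begin{defn}
A finite or infinite sequence $a_1<a_2<\cdots$ of positive integers is \emph{admissible} if $a_i\oplus a_{i+1}\oplus\cdots\oplus a_j\ne0$ whenever $i\le j$. Let $f(k)$ be the maximum length of an admissible sequence with all terms in $V_k$.
\end{defn}

\textbf{Notation.} The \emph{partial sums} of a sequence are $s_0=0$ and $s_m=a_1\oplus\cdots\oplus a_m$. For a non-zero integer $y$, let $\nu(y)$ be the exponent of $2$ in $y$. We put $e_v=2^{v+1}-1$ for $v\ge0$. The vectors $e_0,\dots,e_{k-1}$ form a basis of $V_k$ for every $k$, and \emph{coordinates} always refer to this basis.

\subsection{History}

Chv\'atal and Koml\'os \cite{CK} asked how long an increasing path must appear in the complete graph $K_n$ when its edges are linearly ordered. Graham and Kleitman \cite{GK} showed that the answer is between $\Omega(\sqrt n)$ and $3n/4$. The lower bound was raised to $n^{2/3-o(1)}$ by Milans \cite{M}, and to $n^{1-o(1)}$ by Buci\'c, Kwan, Pokrovskiy, Sudakov, Tran and Wagner \cite{BKPSTW}.

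Calderbank, Chung and Sturtevant \cite{CCS} proved the upper bound $(\frac12+o(1))n$. For $n=2^k$ they took $V_k$ as the vertex set and ordered the edges $xy$ by the value of $x\oplus y$. The longest increasing path in this ordering has exactly $f(k)$ edges (see Section~\ref{sec:paths}), and they showed that
\begin{equation}\label{ccs}
\frac{23}{48}\cdot2^k\le f(k)\le\left(\frac12+o(1)\right)2^k.
\end{equation}
This left the asymptotic value of $f(k)$ open, and with it the possibility that their ordering gives a constant smaller than $1/2$. We know of no later improvement of either constant in (\ref{ccs}).

Our construction uses the paperfolding sequence, which records the turns of the dragon curve. It was studied by Davis and Knuth \cite{DK}; see also Dekking, Mend\`es France and van der Poorten \cite{DMP}. The lengths and positions of its runs are well understood, see Shallit \cite{S}. The property of their bitwise sums that we prove here appears to be new.

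\subsection{Outline of the paper and main results}

We show that the upper bound in (\ref{ccs}) gives the correct constant.

\begin{theorem}\label{main}
For every $k\ge1$ we have
$$2^{k-1}\le f(k)\le\left(1+\left(\frac{63}{64}\right)^{\lfloor k/8\rfloor}\right)2^{k-1}.$$
In particular, $f(k)/2^k$ tends to $1/2$.
\end{theorem}

In Section~\ref{sec:walkers} we encode an increasing sequence by a two-coloring of the positive integers. The partial sums are then the positions of two walkers on a hypercube, and the coloring decides which walker takes each step.

In Section~\ref{sec:folding} we prove the lower bound, which is our main contribution. A single infinite sequence works for all $k\ge2$. Its $m$th term is $2m-1$ or $2m$, and its partial sums form a permutation of the non-negative integers (Theorem~\ref{folding}).

The value of the limit already follows from this construction and (\ref{ccs}). In Section~\ref{sec:upper} we include a short proof of the upper bound, to keep the paper self-contained and to obtain the stated error term.

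Section~\ref{sec:conc} contains the consequence for edge-ordered graphs, further asymptotically optimal sequences, and some open problems.

\section{Colorings and walkers}\label{sec:walkers}

A \emph{coloring} is a function $c$ from the positive integers to $\{0,1\}$. Given a coloring, we place two \emph{walkers}, named $0$ and $1$, at the zero vector. At time $y=1,2,\dots$ walker $c(y)$ adds $e_{\nu(y)}$ to its position, while the other walker stays where it is. So the position of walker $b$ at time $x\ge0$ is
$$W_b(x)=\bigoplus_{\substack{1\le y\le x\\ c(y)=b}}e_{\nu(y)}.$$
Since $e_{\nu(y)}=y\oplus(y-1)$, the steps of the two walkers together telescope, and we get
\begin{equation}\label{sum}
W_0(x)\oplus W_1(x)=x.
\end{equation}

For an increasing sequence of positive integers, let $m(x)$ be the number of its terms that are at most $x$. The \emph{coloring of the sequence} is given by $c(y)\equiv m(y-1)+1\pmod2$. Equivalently, $c(1)=1$, and $c(y)\ne c(y+1)$ holds exactly when $y$ is a term.

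\begin{lemma}\label{walk}
Consider an increasing sequence of positive integers and the walkers of its coloring.
\begin{enumerate}
\item[(i)] At every time $x\ge0$, walker $m(x)\bmod2$ is at $s_{m(x)}$.
\item[(ii)] At time $a_m$ one of the walkers is at $s_{m-1}$ and the other is at $s_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (i) by induction on $x$. It holds for $x=0$. Let $x\ge1$, $m=m(x-1)$ and $b=m\bmod2$. We have $c(x)\ne b$, so $W_b(x)=W_b(x-1)=s_m$. If $x$ is not a term, then $m(x)=m$ and we are done. Otherwise $x=a_{m+1}$ and $m(x)=m+1$, and (\ref{sum}) gives
$$W_{1-b}(x)=s_m\oplus a_{m+1}=s_{m+1}.$$
This completes the induction. The last case also proves (ii).
\end{proof}

\section{The paperfolding sequence}\label{sec:folding}

We choose the coloring so that, for every $v$, the walkers take turns in making the steps in direction $e_v$. For a positive integer $y$ with $\nu(y)=v$, let
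$$p(y)=\begin{cases}1&\text{if }y\equiv2^v\pmod{2^{v+2}},\\ 0&\text{if }y\equiv-2^v\pmod{2^{v+2}}.\end{cases}$$
This is the \emph{regular paperfolding sequence}
$$1,1,0,1,1,0,0,1,1,1,0,0,1,0,0,1,\dots$$

\begin{theorem}\label{folding}
Let $a_1<a_2<\cdots$ be the positive integers $a$ with $p(a)\ne p(a+1)$.
\begin{enumerate}
\item[(i)] We have $a_m\in\{2m-1,2m\}$ for every $m\ge1$.
\item[(ii)] Every non-negative integer occurs exactly once among the partial sums $s_0,s_1,s_2,\dots$. In particular, the sequence is admissible.
\end{enumerate}
\end{theorem}

Part (i) is known, see \cite{S}, but we include its short proof. The first values are as follows.
$$\begin{array}{c|ccccccccccccc}
m&0&1&2&3&4&5&6&7&8&9&10&11&12\\ \hline
a_m&&2&3&5&7&10&12&13&15&18&19&21&24\\
s_m&0&2&1&4&3&9&5&8&7&21&6&19&11
\end{array}$$

For part (ii) we have to exclude repetitions along the route of each walker, and also coincidences between the two routes. We handle both at once by reversing the route of walker $1$ and joining it to the route of walker $0$. The resulting two-way infinite walk has a simple formula. For $x\in\Z$ and $v\ge0$ let
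$$\varphi_v(x)=\left\lfloor\frac{x+2^v}{2^{v+2}}\right\rfloor
\qquad\text{and}\qquad
Z(x)=\bigoplus_{v:\ \varphi_v(x)\text{ is odd}}e_v.$$
The sum is finite, because
\begin{equation}\label{vanish}
\varphi_v(x)=0\quad\text{whenever}\quad-2^v\le x<3\cdot2^v.
\end{equation}

\begin{lemma}\label{twoway}
The walkers of the coloring $p$ satisfy $W_0(x)=Z(x)$ and $W_1(x)=Z(-1-x)$ for all $x\ge0$.
\end{lemma}

\begin{proof}
Fix $v$. We have $\varphi_v(0)=\varphi_v(-1)=0$. The difference $\varphi_v(y)-\varphi_v(y-1)$ is $1$ if $y\equiv-2^v\pmod{2^{v+2}}$, and $0$ otherwise.

Therefore $\varphi_v(x)$ counts the integers in $[1,x]$ that are congruent to $-2^v$ modulo $2^{v+2}$. These are the times up to $x$ at which walker $0$ adds $e_v$.

Similarly, $-\varphi_v(-1-x)$ counts the integers in $[-x,-1]$ that are congruent to $-2^v$. Their negatives are the integers in $[1,x]$ congruent to $2^v$, that is, the times up to $x$ at which walker $1$ adds $e_v$. So in both identities the $e_v$-coordinates of the two sides agree.
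\end{proof}

\begin{lemma}\label{bijection}
The function $Z$ maps $4\Z$ bijectively onto the non-negative integers.
\end{lemma}

\begin{proof}
Let $x$ and $x'$ be distinct multiples of $4$. We can write $x'-x=2^{v+2}t$ with $v\ge0$ and $t$ odd. Then $\varphi_v(x')=\varphi_v(x)+t$, so $Z(x)$ and $Z(x')$ differ in their $e_v$-coordinates. This proves injectivity.

The interval $[-2^k,3\cdot2^k)$ contains $2^k$ multiples of $4$. By (\ref{vanish}), $Z$ maps each of them into the span of $e_0,\dots,e_{k-1}$, which is $V_k$. As $|V_k|=2^k$, every element of $V_k$ is attained. This holds for all $k$, so the map is onto.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{folding}]
We have $p(2m-1)\ne p(2m+1)$ for every $m\ge1$. Hence exactly one of $2m-1$ and $2m$ is a term, which proves (i). In particular, exactly $m$ terms are at most $2m$.

Since $p(1)=1$, the coloring of our sequence is $p$ itself. For even $m$, Lemmas~\ref{walk}(i) and \ref{twoway} give
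$$s_m=W_0(2m)=Z(2m).$$
For odd $m$ we have $p(2m+1)=0$, so walker $1$ does not move at time $2m+1$. The same two lemmas now give
$$s_m=W_1(2m)=W_1(2m+1)=Z(-2m-2).$$
Thus the partial sums are
$$Z(0),\ Z(-4),\ Z(4),\ Z(-8),\ Z(8),\ Z(-12),\ \dots,$$
and (ii) follows from Lemma~\ref{bijection}.
\end{proof}

\begin{corollary}\label{lower}
$f(k)\ge2^{k-1}$ for every $k\ge1$.
\end{corollary}

\begin{proof}
For $k=1$ take the one-term sequence $1$. For $k\ge2$ we have $p(2^k-1)=0$ and $p(2^k)=1$. So the sequence of Theorem~\ref{folding} has $a_{2^{k-1}}=2^k-1$, and its first $2^{k-1}$ terms lie in $V_k$.
\end{proof}

\section{The upper bound}\label{sec:upper}

A \emph{cell of level $i$} is an interval of integers of the form $[2^ix,2^i(x+1))$, where $x\ge0$ is an integer. Fix any coloring. Between two times in the same cell of level $i$, the walkers only make steps $e_v$ with $v<i$. So each walker spends the whole cell in one coset of $V_i$. We call this coset its \emph{location} in the cell. Locations are only compared for cells of the same level.

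A cell of level $i\ge1$ consists of two \emph{halves} of level $i-1$. When we pass from the first half to the second, exactly one of the walkers adds $e_{i-1}$. We say that this walker \emph{jumps} in the cell and that the other one \emph{rests}. The \emph{pattern} of a walker on a list of cells records this by the letters $J$ and $R$.

Every coset of $V_i$ splits into two cosets of $V_{i-1}$, distinguished by the $e_{i-1}$-coordinate. This coordinate of a walker changes when the walker jumps in a cell of level $i$, and at no other time.

\begin{lemma}\label{four}
For every coloring and every cell $Q$ of level $j+8$, where $j\ge0$, some walker has the same location in four cells of level $j$ contained in $Q$.
\end{lemma}

\begin{proof}
Suppose not. All cells in this proof are contained in $Q$. If a walker has the same location in four cells of some positive level, then it has the same location in four of their eight halves. So this does not happen at any level $i\ge j$. We obtain two rules, valid for either walker at every level $i>j$.
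\begin{enumerate}
\item[(a)] If the walker rests in two cells in which it has the same location, then it jumps in an odd number of the cells between them.
\item[(b)] If the walker has the same location in three cells, then it rests in an even number of them.
\end{enumerate}
Indeed, if (a) fails, then the walker has the same location in all four halves. In (b), each of the two possible locations must occur in exactly three of the six halves. A jump contributes one half to each location, while a rest contributes two halves to one of them. So the number of jumps is odd.

A \emph{pair} (respectively, a \emph{triple}) of a walker is a set of two (three) consecutive cells of one level in which it has the same location. Any two consecutive cells form a pair of one of the walkers, namely of the one that does not move between them. By (a) and (b), above level $j$ the pattern of a walker on its own pair is never $RR$, and its pattern on its own triple is $JJJ$ or $RJR$. In particular, it jumps in the middle cell of the triple, and it behaves in the same way in the two end cells.

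Below, $P$ denotes a walker and $P'$ the other one.

\begin{claim}\label{nojjj}
At every level $i\ge j+3$, each triple of $P$ has pattern $RJR$.
\end{claim}

\begin{proof}
Assume that the pattern is $JJJ$, and number the six halves $0,\dots,5$. Then $P$ has one location in $0,3,4$ and another in $1,2,5$, while $\{0,1\}$, $\{2,3\}$ and $\{4,5\}$ are pairs of $P'$.

Suppose that $P$ jumps in $0$. As no pair has pattern $RR$, we find in turn that $P$ rests in $1$, jumps in $2$, rests in $3$ and jumps in $4$. This contradicts (b) for the cells $0,3,4$. So $P$ rests in $0$, and by symmetry also in $5$. By (b), it rests in exactly one of $1,2$ and in exactly one of $3,4$. Rule (a) now shows that these two cells are $2$ and $3$. Hence the pattern of $P$ on the six cells is $RJRRJR$, and that of $P'$ is $JRJJRJ$.

We halve the cells once more and number the resulting cells $0,\dots,11$. Their level is $i-2>j$. From the two patterns we read off the following.
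\begin{itemize}
\item $\{3,4,5\}$ and $\{6,7,8\}$ are triples of $P$.
\item $\{1,2,3\}$ and $\{8,9,10\}$ are triples of $P'$.
\item $P$ has the same location in $1$ and $9$, and also in $2$ and $10$.
\item $P'$ has the same location in $4$ and $7$.
\end{itemize}
Looking at the middle cells of the triples, we see that $P$ jumps in $4$ and $7$ and rests in $2$ and $9$. By (a) applied to $P'$ and the cells $4,7$, each walker jumps in exactly one of $5$ and $6$. The list above is symmetric under $x\mapsto11-x$, so we may assume that $P$ rests in $5$ and jumps in $6$. Comparing the ends of the triples, we find that $P$ rests in $3$ and $1$ and jumps in $8$. So its pattern on the cells $1,\dots,9$ is $RRRJRJJJR$. This has four jumps between the cells $1$ and $9$, contradicting (a).
\end{proof}

\begin{claim}\label{notriple}
There are no triples at any level $i\ge j+5$.
\end{claim}

\begin{proof}
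By Claim~\ref{nojjj}, a triple of $P$ at level $i$ has pattern $RJR$. Among its six halves, $\{0,1,2\}$ and $\{3,4,5\}$ are triples of $P$, and $\{2,3\}$ is a pair of $P'$. Both triples have pattern $RJR$ by Claim~\ref{nojjj}, so $P'$ jumps in $2$ and $3$.

After halving again, $\{3,4,5\}$ and $\{6,7,8\}$ are triples of $P$, and $P'$ has the same location in $4$ and $7$. These cells have level $i-2\ge j+3$, so Claim~\ref{nojjj} still applies. It shows that the pattern of $P'$ on $4,5,6,7$ is $RJJR$, contradicting (a).
\end{proof}

A pair with pattern $RJ$ or $JR$ yields a triple one level lower. By Claim~\ref{notriple}, every pair at level $j+6$ or $j+7$ therefore has pattern $JJ$. The two halves of $Q$ form a pair of some walker $P$, so $P$ jumps in both. Among the four quarters $0,1,2,3$ of $Q$, the set $\{1,2\}$ is then a pair of $P$, and $\{0,1\}$ is a pair of $P'$. So both walkers jump in quarter $1$, which is impossible.
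\end{proof}

\begin{theorem}\label{upper}
An admissible sequence has at most $\bigl(1+(63/64)^{\lfloor k/8\rfloor}\bigr)2^{k-1}$ terms in any cell of level $k$.
\end{theorem}

\begin{proof}
Let $g(k)$ be the largest number of terms that an admissible sequence can have in a cell of level $k$. Take an admissible sequence, its coloring, and a cell $Q$ of level $j+8$. By Lemma~\ref{four}, some walker has the same location $L$ in four of the $256$ cells of level $j$ in $Q$.

If $a_m$ lies in one of these four cells, then $s_{m-1}\in L$ or $s_m\in L$ by Lemma~\ref{walk}(ii). The partial sums are distinct and $|L|=2^j$, so the four cells contain at most $2^{j+1}$ terms in total. Hence $g(j+8)\le252\,g(j)+2^{j+1}$, which we rewrite as
$$\frac{g(j+8)}{2^{j+7}}-1\le\frac{63}{64}\left(\frac{g(j)}{2^{j-1}}-1\right).$$
Trivially $g(j)/2^{j-1}-1\le1$ for every $j$. The theorem follows by applying the recursion $\lfloor k/8\rfloor$ times.
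\end{proof}

As $V_k$ is a cell of level $k$, Theorem~\ref{main} follows from Corollary~\ref{lower} and Theorem~\ref{upper}. The restriction to powers of $2$ is not essential.

\begin{corollary}\label{alln}
The longest admissible sequence in $\{1,\dots,N\}$ has at least $\lfloor N/2\rfloor$ and at most $N/2+O(N^\gamma)$ terms, where $\gamma=\frac18\log_2252<1$.
\end{corollary}

\begin{proof}
The lower bound comes from Theorem~\ref{folding}. For the upper bound, split $\{0,\dots,N\}$ into cells of distinct levels according to the binary expansion of $N+1$. By Theorem~\ref{upper}, a cell of level $k$ contains at most $2^{k-1}+O(2^{\gamma k})$ terms. Summing over the cells gives the bound.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

\subsection{An application: increasing paths in the Calderbank--Chung--Sturtevant ordering}\label{sec:paths}

Let $n=2^k$. Give the edge $xy$ of the complete graph on $V_k$ the label $x\oplus y$, and order the edges by their labels, breaking ties arbitrarily.

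\begin{proposition}
In any such ordering, every vertex is the start of an increasing path with $n/2$ edges, and the longest increasing path has $n/2+O(n^\gamma)$ edges.
\end{proposition}

\begin{proof}
Distinct edges with the same label are disjoint, so a path is increasing if and only if its labels strictly increase. The walk from $x$ along edges with labels $a_1,\dots,a_t$ visits the vertices $x\oplus s_0,\dots,x\oplus s_t$. It is therefore an increasing path exactly when $a_1,\dots,a_t$ is admissible. Now apply Theorem~\ref{main}.
\end{proof}

So no finer analysis of this ordering can improve on the constant $1/2$. The proposition says nothing about other edge-orderings of $K_n$.

\subsection{Other paperfolding sequences}

For each $v\ge1$ we are free to choose which walker makes the first step in direction $e_v$. Let $r_0=1$, and let $r_v\in\{1,3\}$ be arbitrary for $v\ge1$. Give a positive integer $y$ with $\nu(y)=v$ the color $1$ if $y\equiv r_v2^v\pmod{2^{v+2}}$, and the color $0$ otherwise. With $\varphi_v(x)=\lfloor(x+r_v2^v)/2^{v+2}\rfloor$, the proofs of Lemma~\ref{twoway} and of the injectivity in Lemma~\ref{bijection} remain valid. Each of these colorings therefore yields an admissible sequence with $a_m\in\{2m-1,2m\}$. So there are continuum many infinite admissible sequences of density $1/2$, and by Corollary~\ref{alln} no admissible sequence has larger upper density.

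\subsection{Open problems}

\begin{itemize}
\item The bound $f(k)\ge2^{k-1}$ is not always exact. For example, the sequence $2,3,4,6,7$ has partial sums $0,2,1,5,3,4$, so $f(3)\ge5$. How fast does $f(k)-2^{k-1}$ grow? Is it bounded by a polynomial in $k$?
\item Let $q$ be an odd prime. What is the asymptotic length of the longest lexicographically increasing sequence in $\GF(q)^k$ with nonzero block sums?
\end{itemize}

\end{document}
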